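# Smooth structures on $M\times S^k$ via the normal bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu, Kasilingam and Sarkar computed concordance inertia groups of $M\times S^k$, where $M$ is a 4-manifold or a simply connected 5-manifold. They also classified the smooth manifolds homeomorphic to $\mathbb CP^2\times S^k$ for $k=4,5,6$. We give short proofs of both theorems, working with the normal bundle of $M$ instead of its stable homotopy type. The first proof yields a formula valid for every $k$, which corrects three points in the original statement.

## 1. Results

The manifolds $M$ and $N$ are closed, connected, oriented and smooth. Let $\Theta_m$ be the group of homotopy $m$-spheres. The *concordance inertia group* $I_c(N)\subset\Theta_{\dim N}$ consists of those $\Sigma$ for which the smoothing $N\#\Sigma\to N$ is concordant to the identity.

We use two invariants of a non-spin manifold $M$, with values in $\{1,2,\dots,\infty\}$.

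- If $\dim M=4$, let $2^s$ be the least order of an integral lift of $w_2(M)$. Such lifts exist [HH]. If the intersection form is odd, then $s=\infty$.
- If $M$ is a simply connected 5-manifold, let $2^r$ be the least order of an element of $H_2(M;\mathbb Z)$ on which $w_2$ is nonzero. This is Barden's invariant [Ba]. If $H_2(M)$ has no 2-torsion, then $r=\infty$.

Finite least orders are powers of 2, because we may pass to odd multiples.

**Theorem A.**

1. Let $M$ be a non-spin 4-manifold. For $3\le k\le16$,
$$I_c(M\times S^k)\cong\begin{cases}\mathbb Z/2&k=5,6,7,11,13,15,\\(\mathbb Z/2)^2&k=14,\\0&\text{otherwise.}\end{cases}$$
For $k=17$ the group is $\mathbb Z/2$ if $s\ge3$, and $0$ if $s\le2$. For $k=18$ and $k=8n-2$ $(n\ge3)$ it contains $\mathbb Z/2$.
2. Let $M$ be a simply connected non-spin 5-manifold. Then $I_c(M\times S^k)=0$ for $k=2,3,7,8,9$. For $k=4,5,6,10$,
$$I_c(M\times S^k)\cong\begin{cases}(\mathbb Z/2)^2&k=4,\ r\le2,\\\mathbb Z/4&k=6,\ r=1,\\\mathbb Z/2&\text{otherwise.}\end{cases}$$
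3. If $M$ is a spin 4-manifold or a simply connected spin 5-manifold, then $I_c(M\times S^k)=0$ for all $k\ge1$.

**Theorem B.** Let $N$ be homeomorphic to $X=\mathbb CP^2\times S^k$. If $k=4$ or $5$, then $N$ is oriented diffeomorphic to $X$. If $k=6$, it is oriented diffeomorphic to exactly one of the three manifolds $X\#\Sigma$ with $\Sigma\in\mathbb Z/3\subset\Theta_{10}$.

These are Theorems A and B of [BKS], except at three points where the statement printed there is false.

- The value $k=15$ is missing from the nonzero cases in their Theorem A. The body of their paper has it correctly.
- They assert that the group for $k=17$ is always nonzero. It vanishes for the Enriques surface, which is non-spin with $2c_1=0$ and so has $s=1$.
- They define $r$ from the group $H_2(M)$ alone, but it must involve $w_2$. Take the connected sum of the nontrivial $S^3$-bundle over $S^2$ and the simply connected spin 5-manifold with $H_2=(\mathbb Z/2)^2$. Here $r=\infty$, so the group for $k=4$ is $\mathbb Z/2$. Their statement gives $(\mathbb Z/2)^2$.

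We deduce Theorem A from a general formula. For a space $Z$ and $x\in\pi_jZ$ with $j\ge3$, write $\eta x$ for the composite of $x$ with the suspended Hopf map. For an abelian group $A$, let $A[2^t]$ be the kernel of $2^t$, and let $A[2^\infty]$ be the 2-primary torsion.

For finite $r$ and $m\ge6$, let $R=S^{m-2}\cup_{2^r}e^{m-1}$, with collapse map $q:R\to S^{m-1}$. Choose $\tilde\eta:S^m\to R$ with $q\tilde\eta=\eta$, and put
$$B_m^r=\{f\tilde\eta\mid f:R\to Top/O\}\subset\Theta_m,\qquad B_m^\infty=\eta\Theta_{m-1}.$$
Taking $f$ to factor through $q$ shows that $B_m^r\supset\eta\Theta_{m-1}$. Two choices of $\tilde\eta$ differ by a multiple of $\eta^2$ on the bottom cell, so $B_m^r$ is independent of the choice.

**Theorem 1.** Let $k\ge1$ and $m=\dim M+k$.

- (a) For a non-spin 4-manifold, $I_c(M\times S^k)=\eta\,(\Theta_{m-1}[2^s])$.
- (b) For a simply connected non-spin 5-manifold, $I_c(M\times S^k)=B_m^r$.

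### Previous proofs and what is new

The only earlier treatment of Theorems A and B that I know is [BKS]. Related results are Li's splittings of suspended 4-manifolds [Li], and the computation of concordance inertia groups in dimensions 8 to 10 from the Postnikov tower of $PL/O$ [BKM].

For Theorem A, [BKS] first determine the stable homotopy type of $M$, using a secondary cohomology operation and the classification of simply connected 5-manifolds. Their computations then use the structure of $\pi_{11}PL$ and $\pi_{19}PL$, Sullivan's splitting of $G/O$, and the solution of several extension problems for maps out of Moore spaces. We need none of these steps. By Atiyah duality, the answer depends only on the normal bundle of the punctured manifold. That is a bundle over a 3-complex, so it is determined by $w_2$.

For Theorem B, [BKS] use spaces of equivariant self-maps of spheres, the circle transfer, tangential structure sets, and the group of self-equivalences of $\mathbb CP^2\times S^6$. We replace these by two short calculations in one Thom spectrum.

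Several ideas are retained from [BKS]: the role of $\eta$ and $\tilde\eta$, the comparison with the stable stems through $G/O$ and $PL$ (here $Top$), and the use of a Toda bracket for $\epsilon$. The case $k=5$ of Theorem B follows their outline; see also [SS]. Pinch maps in normal bordism go back to Novikov [No]. Bounding inertia groups by the bottom cell of a Thom spectrum is standard; see for example [BHS]. Toda brackets on $\Theta_7$ like those in §4 appear in [CSS].

## 2. Classical input

**Smoothing theory** [KS, BV]. We have $Top/O=\Omega^\infty E$ for a spectrum $E$. Its homotopy groups are $\Theta_j$ for $j\ge5$, and they vanish for $j\le6$, $j\ne3$. We put $\Theta_4=0$. For $m=\dim N\ge5$, concordance classes of smoothings of $N$ correspond to $[N,Top/O]$. The group $I_c(N)$ is the kernel of the map $\Theta_m\to[N,Top/O]$ induced by the collapse $N\to S^m$.

**Homotopy spheres** [KM, Br]. The groups $\Theta_j$ are finite. Put $C_j=\pi_j^s/\operatorname{im}J\subset\pi_j(G/O)$. The map $Top/O\to G/O$ induces $\psi:\Theta_j\to C_j$, which commutes with $\eta$. We use these facts.

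- For even $j$, $\psi$ is injective. For $j=8,10,18$ it is bijective.
- For odd $j$, $\psi$ is onto $C_j=\pi_j(G/O)$. For $j=8n+1$ it is split onto.
- $\pi_{4n}(G/Top)=\mathbb Z$, and the image of $\pi_8(G/O)$ in $\pi_8(G/Top)$ is $28\mathbb Z$.
- $C_7=0$ and $C_9=(\mathbb Z/2)^2$.

**Stable stems** [To, Ch. XIV; BR, Ch. 11]. The first four columns below are classical. In the fourth column, the nonzero entries of each row are linearly independent. The last column is proved in §4.

| $j$ | $\Theta_j$ | 2-primary generators of $\psi(\Theta_j)$ | their $\eta$-multiples in $C_{j+1}$ | $\eta\Theta_j$ |
|---|---|---|---|---|
| 6, 12 | $0$ | none | | $0$ |
| 7 | $\mathbb Z/28$ | none | | $0$ |
| 8 | $\mathbb Z/2$ | $\epsilon$ | $\eta\epsilon$ | $\mathbb Z/2$ |
| 9 | $(\mathbb Z/2)^3$ | $\eta\epsilon,\ \mu$ | $0,\ \eta\mu$ | $\mathbb Z/2$ |
| 10 | $\mathbb Z/6$ | $\eta\mu$ | $0$ | $\mathbb Z/2$ |
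| 11 | $\mathbb Z/992$ | none | | $0$ |
| 13 | $\mathbb Z/3$ | none | | $0$ |
| 14 | $\mathbb Z/2$ | $\kappa$ (modulo $\sigma^2$) | $\eta\kappa$ | $\mathbb Z/2$ |
| 15 | $bP_{16}\oplus\mathbb Z/2$ | $\eta\kappa$ | $0$ | $0$ |
| 16 | $\mathbb Z/2$ | $\eta^*$ | $\eta\eta^*$ | $\mathbb Z/2$ |
| 17 | $(\mathbb Z/2)^4$ | $\eta\eta^*,\ \nu\kappa,\ \bar\mu$ | $4\nu^*,\ 0,\ \eta\bar\mu$ | $(\mathbb Z/2)^2$ |
| 18 | $\mathbb Z/8\oplus\mathbb Z/2$ | $\nu^*,\ \eta\bar\mu$ | $0,\ 0$ | $\mathbb Z/2$ |
| 19 | $bP_{20}\oplus\mathbb Z/2$ | $\bar\sigma$ | $0$ | $0$ |
| 20 | $\mathbb Z/24$ | $\bar\kappa$ | $\eta\bar\kappa$ | $\mathbb Z/2$ |

In $\pi_*^s$ itself, $\eta\nu^*=0$, while $\eta^2\mu$, $\eta^2\bar\mu$ and $\eta^2\bar\kappa$ are nonzero. Adams's elements $\mu_{8n+1}$ have order 2 and satisfy $\eta\mu_{8n+1}\ne0$ [Ad]. Finally, with $\nu$ of order 8, we have Toda's descriptions [To]
$$\mu\in\langle8\sigma,2,\eta\rangle,\qquad\epsilon\in\langle\eta,2\nu,\nu\rangle.$$

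## 3. The general formula

### Reduction to a 3-complex

Let $\xi$ be a stable vector bundle, of virtual rank zero, over a connected complex $Y$. Write $T(Y,\xi)$ for its Thom spectrum, $U$ for a Thom class, and $i:S^0\to T(Y,\xi)$ for the bottom cell. Define
$$K(Y,\xi)=\ker\big(i_*:\Theta_m=E_m(S^0)\to E_m(T(Y,\xi))\big).$$
For a manifold with its stable normal bundle, we omit $\xi$. A bundle map has degree $\pm1$ on the bottom cell. Hence
$$f:Y\to Y',\quad f^*\xi'\cong\xi\quad\Longrightarrow\quad K(Y,\xi)\subset K(Y',\xi').\tag{1}$$

Let $M_0$ be $M$ with an open disc removed.

**Lemma 2.** If $m=\dim M+k\ge5$, then $I_c(M\times S^k)=K(M_0)$.

*Proof.* For a closed $m$-manifold $N$, Atiyah duality [At] identifies $E^0(N)$ with $E_m(T(N))$, and the collapse $N\to S^m$ is dual to $i$. Thus $I_c(N)=K(N)$.

Since $S^k$ is stably parallelizable, (1) applies to both the inclusion $M\to M\times S^k$ and the projection. So $K(M\times S^k)=K(M)$.

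Finally, the Pontryagin–Thom map splits the cofibration $T(M_0)\to T(M)\to S^{\dim M}$. Therefore
$$T(M)\simeq T(M_0)\vee S^{\dim M},\tag{2}$$
and $K(M)=K(M_0)$. ∎

In our cases $M_0$ is homotopy equivalent to a finite 3-complex with one vertex. In dimension 4 this holds because $M_0$ is connected with nonempty boundary. In dimension 5, $M_0$ is simply connected, its homology vanishes above degree 3, and $H_3(M_0)\cong H^2(M)$ is free, so [Ha, Prop. 4C.1] applies.

Since $\pi_1BSO=\pi_3BSO=0$, oriented stable bundles over a 3-complex are classified by $w_2$. If $M$ is spin, the normal bundle of $M_0$ is therefore trivial, and $K(M_0)\subset K(\mathrm{pt})=0$. **This proves Theorem A(3).**

For the non-spin cases, note that the nontrivial stable bundle over $S^2$ has Thom spectrum $S^0\cup_\eta e^2$, because $Sq^2U=w_2U\ne0$.

### Proof of Theorem 1(b)

Put $A=\mathbb Z/2^r$ and $P=S^2\cup_{2^r}e^3$. If $r=\infty$, put $A=\mathbb Z$ and $P=S^2$. In both cases $P$ is the 3-skeleton of a $K(A,2)$. Let $\xi$ be the oriented stable bundle over $P$ with $w_2\ne0$.

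An element of order $2^r$ in $H_2(M_0)=\pi_2(M_0)$ on which $w_2$ is nonzero gives a map $P\to M_0$ that preserves $w_2$.

Conversely, write $H_2(M_0)$ as a sum of cyclic groups of infinite or prime-power order. Send each generator on which $w_2$ is nonzero to $1\in A$, and the other generators to $0$. By minimality of $r$, this defines a homomorphism lifting $w_2$. It is represented by a map $M_0\to K(A,2)$, which deforms into $P$.

By (1), $K(M_0)=K(P,\xi)$. If $r=\infty$, this is $\eta\Theta_{m-1}$. Otherwise $T(P,\xi)$ is the cofibre of a map $S^1\cup_{2^r}e^2\to S^0$ extending $\eta$, and $K(P,\xi)$ is the image of this map in $E_m$. Its Spanier–Whitehead dual, suspended $m$ times, is a choice of $\tilde\eta$. So the image is $B_m^r$. ∎

### Proof of Theorem 1(a)

Choose an integral lift $c$ of $w_2$ of order $2^s$. Its classifying map $M_0\to\mathbb CP^\infty$ deforms into $S^2$, and so induces $T(M_0)\to S^0\cup_\eta e^2$. Collapsing the bottom cells gives
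$$\rho:Q=T(M_0)/S^0\longrightarrow S^2,$$
which pulls the generator back to $cU$. By naturality, the connecting map $Q\to S^1$ is $\eta\rho$. Hence
$$K(M_0)=\eta\cdot\operatorname{im}\big(\rho_*:E_{m+1}(Q)\to\Theta_{m-1}\big).$$

*Lower bound.* Let $1\le t\le s$ be finite. If $2^{t-1}c=2^tc'$ for some $c'$, then $c-2c'$ is a lift of order less than $2^s$, which is impossible. So $2^{t-1}c$ is nonzero in
$$H^2(M;\mathbb Z/2^t)=\operatorname{Hom}\big(H_2(M;\mathbb Z/2^t),\mathbb Z/2^t\big).$$
Thus $cU$ takes the value $1$ on some mod $2^t$ cellular 2-cycle of $Q$. Since $Q$ has no cells below dimension 1, this cycle defines a map $S^1\cup_{2^t}e^2\to Q$. Its composite with $\rho$ is the collapse onto $S^2$, whose image in $E_{m+1}$ is $\Theta_{m-1}[2^t]$.

Hence $\operatorname{im}\rho_*\supset\Theta_{m-1}[2^s]$. This finishes the case $s=\infty$, because $\eta$ kills odd torsion.

*Upper bound.* For finite $s$, it suffices to show that $2^s\rho=0$. Write $c$ as the Bockstein of $a\in H^1(M;\mathbb Z/2^s)$. For every $b\in H^1(M;\mathbb Z/2)$, Wu's formulas give, modulo 2,
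$$w_2ab=(ab)^2=Sq^1(ab^2)=0.$$
So $w_2a=0$ by Poincaré duality, and $Sq^2(aU)=aw_2U=0$.

The first $k$-invariant of the Moore spectrum is $Sq^2$, and $Q$ is 3-dimensional. Therefore $aU$ is realized by a map $Q\to S^1\cup_{2^s}e^2$. Composing with the collapse gives $\rho':Q\to S^2$ with $2^s\rho'=0$. After a choice of sign, $\rho'$ also pulls the generator back to $cU$. Then $\rho-\rho'$ comes from $H^3(Q;\pi_1^s)$, so it is killed by 2. Thus $2^s\rho=0$. ∎

## 4. Proof of Theorem A

### The last column of the table

For odd $j$, the map $\psi$ is injective on $\Theta_{j+1}$, so the fourth column gives $\eta\Theta_j$. For $j=8,14,16,20$, the group $\Theta_j$ is cyclic. Hence $\eta\Theta_j$ has order at most 2, and the fourth column shows that it is nonzero.

It remains to treat $j=10,18$. Here $\pi_jO=0$, homotopy spheres are stably parallelizable, and $\psi$ is bijective. So the natural maps
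$$\Theta_j\longleftarrow\pi_jTop\longrightarrow\pi_j^s$$
are isomorphisms. In degree $j+1$, their kernels are the images of $\pi_{j+1}O=\mathbb Z$ and $\pi_{j+2}(G/Top)=\mathbb Z$. Both of these groups inject, because $\Theta_{j+2}$ and $\pi_{j+2}^s$ are finite.

The two kernels are thus torsion-free, so they meet the finite group $\eta\,\pi_jTop$ trivially. Consequently
$$\eta\Theta_j\cong\eta\,\pi_jTop\cong\eta\,\pi_j^s=\mathbb Z/2.$$
The generator is $\eta$ times the element of order two corresponding to $\eta\mu$ or $\eta\bar\mu$, respectively.

### Four-manifolds

Put $j=k+3$. For $j\le19$ we have $\eta\Theta_j=\eta(\Theta_j[2])$. We have just seen this for $j=18$. In the other nonzero cases, the 2-primary part of $\Theta_j$ has exponent 2. Theorem 1(a) and the table now give the answer for $3\le k\le16$.

For $k=17$, $\eta$ is nonzero exactly on the odd elements of $\Theta_{20}=\mathbb Z/24$. The subgroup $\Theta_{20}[2^s]$ contains such an element exactly when $s\ge3$.

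For the remaining $k$, we need $x\in\Theta_j[2]$ with $\eta x\ne0$.

- For $k=18$, take $x=\eta y$ with $\psi(y)=\bar\kappa$.
- For $k=8n-2$, use the splitting of $\psi$ to lift $\mu_{8n+1}$ to an element $x$ of order 2.

In both cases $\psi(\eta x)\ne0$ in $C_{j+1}=\pi_{j+1}^s$. This proves A(1).

### Five-manifolds

**Lemma 3.** For finite $r$, the group $B_m^r/\eta\Theta_{m-1}$ is a quotient of $\Theta_{m-2}[2^r]/\Theta_{m-2}[2^{r-1}]$. In particular, $4B_m^r=0$.

*Proof.* The maps $R\to Top/O$ that are null on $S^{m-2}$ factor through $q$. So, modulo $\eta\Theta_{m-1}$, the element $f\tilde\eta$ is an additive function of $x=f|_{S^{m-2}}\in\Theta_{m-2}[2^r]$.

If $2^{r-1}x=0$, choose $f$ to factor through a map $R\to S^{m-2}\cup_{2^{r-1}}e^{m-1}$ of degree 1 on the bottom cell and degree 2 on the top cell. Since $2\eta=0$, the image of $\tilde\eta$ deforms into the bottom cell. Thus $f\tilde\eta$ is a multiple of $\eta^2x$, which lies in $\eta\Theta_{m-1}$. ∎

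**Lemma 4.** $\eta\,\pi_8(G/O)=\pi_9(G/O)$.

*Proof.* The group $\pi_9(G/O)=C_9$ is generated by $\eta\epsilon$ and $\mu$. Toda's bracket writes $\mu=f\tilde\eta$, where $f:S^7\cup_2e^8\to G$ extends $8\sigma$. Since $\pi_7(G/O)=0$, the image of $f$ in $G/O$ is $gq$ for some $g\in\pi_8(G/O)$. So $\mu$ maps to $\eta g$. ∎

Now let $7\le m=k+5\le15$. If $r=\infty$, then $B_m^r=\eta\Theta_{m-1}$ by definition. For finite $r$, Lemma 3 gives the same equality in these cases:

- $m=7,8,14,15$, because $\Theta_{m-2}$ has odd order;
- $m=10,12,13$, because $\eta\Theta_{m-1}$ is the whole 2-primary part of $\Theta_m$;
- $m=9$ and $r\ge3$, because $\Theta_7=\mathbb Z/28$;
- $m=11$ and $r\ge2$, because $2\Theta_9=0$.

The table gives the asserted groups in all these cases. Two cases remain.

*The case $m=9$, $r\le2$.* Lemma 3 gives $|B_9^r|\le4$. Every $g\in\pi_8(G/O)$ maps to a multiple of $28$, hence of $2^r$, in $\pi_8(G/Top)$. So $gq$ is null in $G/Top$ and lifts to $f:R\to Top/O$. Then $\psi(f\tilde\eta)=\eta g$. By Lemma 4, $B_9^r$ maps onto $C_9=(\mathbb Z/2)^2$, and so is isomorphic to it.

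*The case $m=11$, $r=1$.* By the table there is $x\in\Theta_9$ with $\eta x$ of order two in $\Theta_{10}=\mathbb Z/6$. Then $\eta^2x\ne0$, because $\eta\Theta_{10}\ne0$. As $2x=0$, we can extend $x$ to $f:R\to Top/O$. In the mod 2 Moore space, $2\tilde\eta$ is $\eta^2$ on the bottom cell. Thus $2f\tilde\eta=\eta^2x\ne0$. Since $4B_{11}^1=0$ and $\Theta_{11}$ is cyclic, $B_{11}^1\cong\mathbb Z/4$.

This proves A(2). ∎

## 5. Proof of Theorem B

Let $X=\mathbb CP^2\times S^k$ and $m=k+4$. Since $X$ has an orientation-reversing diffeomorphism, we may assume that the homeomorphism $N\to X$ preserves orientation.

The groups $\pi_2$, $\pi_4$ and $\pi_k$ of $Top/O$ vanish. So the classifying map $X\to Top/O$ factors through
$$X/(\mathbb CP^2\vee S^k)=\Sigma^k\mathbb CP^2=S^{m-2}\cup_\eta e^m.$$
For any infinite loop space $Z$ there is an exact sequence
$$\pi_{m-1}Z\xrightarrow{\eta}\pi_mZ\to[\Sigma^k\mathbb CP^2,Z]\to\pi_{m-2}Z\xrightarrow{\eta}\pi_{m-1}Z.\tag{3}$$

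For $Z=Top/O$ and $k=4,6$, the last map is injective by the table. In these two cases, therefore, $N\cong X\#\Sigma$, and we may change $\Sigma$ by any element of $\eta\Theta_{m-1}$.

We use simply connected surgery [Wa]. Two normally bordant homotopy equivalences to $X$ have diffeomorphic domains if the obstruction of the bordism in $L_{m+1}$ vanishes. Here $L_9=0$ and $L_{10}=\mathbb Z/2$.

### The case $k=5$

By Lemma 4, (3) and $\pi_7(G/O)=0$, we have $[\Sigma^5\mathbb CP^2,G/O]=0$. So $N\to X$ is normally bordant to the identity.

A framing of $S^3\times S^3$ with Kervaire invariant one gives a normal map
$$(S^5\times I)\#(S^3\times S^3)\to S^5\times I$$
that has nonzero obstruction and is the identity on the boundary. Taking the product with $\mathbb CP^2$ preserves surgery obstructions [Wa, Thm. 9.9]. So the identity of $X$ has a normal self-bordism with nonzero obstruction.

Attaching this self-bordism if necessary, we make the obstruction of our bordism zero. Hence $N\cong X$.

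### A Thom spectrum

Let $H$ be the Hopf line bundle over $\mathbb CP^\infty$, and let $\xi=-3H$, normalized to rank zero. Its restriction to $\mathbb CP^2$ is the stable normal bundle. Put $T_j=T(\mathbb CP^j,\xi)$. Then $\pi_*T_j$ is the bordism group of manifolds with a *$\xi$-structure*: a map to $\mathbb CP^j$ together with an identification of the pullback of $\xi$ with the stable normal bundle.

Since $w_2(\xi)\ne0$, and by (2),
$$T_1=S^0\cup_\eta e^2,\qquad T_2\simeq T_1\vee S^4.$$

### The case $k=4$

We must show that $X\#\Sigma\cong X$ for the exotic 8-sphere $\Sigma$. Frame $\Sigma$ so that it represents $\epsilon$.

Let $p:S^5\to\mathbb CP^2$ attach the top cell of $\mathbb CP^3$, and let $h\in\pi_5T_2$ be the corresponding attaching map of $T_3$. For the generator $x\in H^2(\mathbb CP^3;\mathbb Z/2)$,
$$Sq(xU)=x(1+x)(1+x)^{-3}U=(x+x^3)U.$$
So $Sq^4$ detects the image of $h$ under $T_2\to T_1\to S^2$. This image is therefore an odd element of $\pi_3^s=\mathbb Z/24$.

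Choose an even integer $d$ such that $dh$ projects to $2\nu$. The $S^4$-component of $dh$ vanishes, since $\pi_1^s=\mathbb Z/2$. Thus $dh\in\pi_5T_1$ is a coextension of $2\nu$, and
$$h\circ d\nu=dh\circ\nu\in\pm\, i\langle\eta,2\nu,\nu\rangle=\{i\epsilon\}.\tag{4}$$
The last equality holds because $i$ kills the indeterminacy $\eta\pi_7^s$.

Let $g:S^8\to S^5$ represent $d\nu\in\pi_8(S^5)=\pi_3^s$. Use the bounding framing of $S^8$, and the trivialization of $p^*\xi$ given by the 6-cell. Then $pg:S^8\to\mathbb CP^2$ represents $h\circ d\nu$. By (4), it is bordant, with its $\xi$-structure, to the constant map on the framed sphere $\Sigma$.

Include $\mathbb CP^2$ in $X$ and take connected sums with the identity of $X$. We obtain normally bordant degree one maps
$$X\#S^8\to X,\qquad X\#\Sigma\to X.$$
Both are homology isomorphisms of simply connected manifolds, hence homotopy equivalences. Since $L_9=0$, we get $X\cong X\#\Sigma$.

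### The case $k=6$

Since $\eta\Theta_9$ is the 2-primary part of $\Theta_{10}$, we have $N\cong X\#\Sigma$ with $3\Sigma=0$. An oriented diffeomorphism $X\#\Sigma_1\cong X\#\Sigma_2$ gives $X\#(\Sigma_1-\Sigma_2)\cong X$. It therefore suffices to show that $3\Sigma=0$ and $X\#\Sigma\cong X$ imply $\Sigma=0$. Let $\beta\in\pi_{10}^s\cong\Theta_{10}$ correspond to such a $\Sigma$.

*Step 1: $i\beta=0$ in $\pi_{10}T_\infty$.* By Bott periodicity, $\pi_jSO=0$ for $j=2,4,6,10$, and $\eta$ is injective on $\pi_8SO$. So every map $X\to SO$ factors through $\Sigma^6\mathbb CP^2$, and (3) gives $[X,SO]=0$.

Consider any $\xi$-structure on $X$ whose map to $\mathbb CP^\infty$ classifies a generator of $H^2(X)$. After complex conjugation on $\mathbb CP^2$ if necessary, that map is homotopic to the projection. Since $[X,SO]=0$, the structure extends over $\mathbb CP^2\times D^7$, so its bordism class is zero.

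Now take the connected sum of the standard structure on $X$ with a framing of $\Sigma$. This is such a structure on $X\#\Sigma\cong X$, and its class is $i\beta$. Hence $i\beta=0$.

*Step 2: $i$ is injective on the 3-torsion of $\pi_{10}^s$.* Localize at 3. Let $\alpha$ generate $\pi_7^s$, and put $W=S^0\cup_\alpha e^8$. The groups $\pi_1^s$, $\pi_5^s$ and $\pi_9^s$ vanish at 3, so
$$\pi_5W=\pi_7W=\pi_9W=0.$$
Since $\eta=0$, the spectrum $T_2$ retracts onto $S^0$. The composite $T_2\to S^0\to W$ then extends over the cells of dimensions 6, 8 and 10, that is, over the 11-skeleton of $T_\infty$. Consequently
$$\ker(\pi_{10}^s\to\pi_{10}T_\infty)\subset\ker(\pi_{10}^s\to\pi_{10}W)=\alpha\circ\pi_3^s.$$
Finally, $\alpha$ lies in the image of $J$, so $\alpha\circ\pi_3^s\subset J(\pi_{10}SO)=0$.

The two steps give $\beta=0$, so $\Sigma=0$. ∎
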